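\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\AST{\mathcal{A}_{\mathrm{ST}}}
\def\BST{\mathcal{B}_{\mathrm{ST}}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\mand{\qquad\text{and}\qquad}
\title{On the Typical Size of Sato--Tate Sequences\\ via Tur\'an's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luca, Radziwi\l\l\ and Shparlinski
that a multiplicative sequence obeying the Sato--Tate law on the primes
satisfies $|a_n|\le(\log n)^{-1/2+o(1)}$ for almost all $n$. The only
arithmetic tools are counting multiples and Euler's lower bound for the sum
of the reciprocals of the primes. No mean value theorem for multiplicative
functions is used, and the growth condition on prime powers becomes unnecessary.

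We also give short proofs of their two companion results, on cancellations
and on the Gaussian law for $\log|a_n|$, the latter under weaker hypotheses.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The Sato--Tate measure on $[0,\pi]$ is
$$
d\mu=\frac2\pi\sin^2\vartheta\,d\vartheta=\frac1\pi(1-\cos2\vartheta)\,d\vartheta .
$$
Consider three conditions on a real sequence $\{a_n\}_{n\ge1}$:
\begin{itemize}
\item[(M)] $a_{mn}=a_ma_n$ whenever $\gcd(m,n)=1$.
\item[(ST)] $a_p=2\cos\vartheta_p$ for all primes $p$, where the angles
$\vartheta_p\in[0,\pi]$ are equidistributed with respect to $\mu$.
Equivalently, for every continuous function $F$ on $[0,\pi]$,
$$
\sum_{p\le t}F(\vartheta_p)=\left(\int F\,d\mu+o(1)\right)\pi(t)\qquad(t\to\infty).
$$
\item[(G)] For some $\varrho>0$, we have $|a_{p^k}|\le p^{(k-1)/2-\varrho}$
for all primes $p$ and all $k\ge2$.
\end{itemize}
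Together they define the class $\AST$ of Luca, Radziwi\l\l\ and
Shparlinski~\cite{LRS}. We write $\BST$ for the larger class defined by (M)
and (ST) alone. By~\cite{BGHT,De}, it contains $\tau(n)/n^{11/2}$, where
$\tau$ is Ramanujan's function, and the normalised coefficients of every
non-CM elliptic curve over $\mathbb Q$.

The main theorem of~\cite{LRS} bounds almost all terms of a sequence in
$\AST$ by $(\log n)^{-1/2+o(1)}$. The proof there, the only one we know for
the whole class, goes through the fractional moments
$\sum_{n\le x}|a_n|^\gamma$. A mean value theorem~\cite[Theorem~01]{HT}
reduces them to Euler products, condition (G) controls the local factors,
and the resulting exponent is expanded at $\gamma=0$ and optimised.

Here we avoid these moments. As only an upper bound is wanted, we may
replace $\log|2\cos\vartheta|$ by a continuous majorant. This turns
$\log|a_n|$ into a sum of bounded terms over the prime factors of $n$, and
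the computation by which Tur\'an~\cite{Tu} proved the Hardy--Ramanujan
theorem applies. That computation, extended to additive functions by
Kubilius~\cite{Ku}, is classical. Our point is that nothing more is needed.

The probabilistic study of $\log|\tau(n)|$ goes back to Elliott, who
conjectured a Gaussian law and proved weighted forms of it; see the account
in~\cite{EK}. A Gaussian law on the set where $a_n\ne0$ is proved
in~\cite{LRS}, and extended to shifted tuples by Klurman and
Mangerel~\cite{KM}. Both papers combine sieve estimates with the method of
Granville and Soundararajan~\cite{GS}.

\subsection{Notation}

The letters $p,q$ are reserved for primes, and $\pi(t)$ counts the primes up
to $t$. We set $\log_2x=\log\log\max\{x,e^e\}$ and
$$
e_p(n)=\mathbf 1_{p\mid n}-\frac1p .
$$
Unless we say otherwise, constants implied by $O$, $\ll$ and $\gg$ may depend
on the sequence and on the parameters declared to be fixed. Results
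of~\cite{LRS} are quoted from its arXiv version.

\subsection{Main Results}

As usual, {\it almost all\/} means all outside a set of natural density zero.
Since $\AST\subseteq\BST$, the following contains~\cite[Theorem~1]{LRS}.

\begin{theorem}\label{thm:size}
If $\{a_n\}_{n\ge1}\in\BST$, then almost all $n$ satisfy
$$
|a_n|\le(\log n)^{-1/2+o(1)} .
$$
\end{theorem}

The whole proof is in Sections~\ref{sec:prep} and~\ref{sec:size}. The later
sections treat the other two theorems of~\cite{LRS} and are not needed for it.

The first of these is~\cite[Theorem~2]{LRS}. We prove it by the logarithmic
weighting of Wirsing~\cite{Wi}, which dispenses with estimates for smooth numbers.

\begin{theorem}\label{thm:cancel}
If $\{a_n\}_{n\ge1}\in\AST$, then
$$
\sum_{n\le x}a_n=o\left(\sum_{n\le x}|a_n|\right)\qquad(x\to\infty).
$$
\end{theorem}

For the second we need a rate of convergence in (ST):
\begin{itemize}
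\item[(R)] For some $A>1$, uniformly in $t\ge2$ and in closed intervals
$J\subseteq[0,\pi]$,
$$
\#\{p\le t:\vartheta_p\in J\}=\left(\mu(J)+O\left((\log_2t)^{-A}\right)\right)\pi(t).
$$
\end{itemize}

\begin{theorem}\label{thm:CLT}
Let $\{a_n\}_{n\ge1}\in\BST$ satisfy {\rm(R)}. Put
$\cN(x)=\{n\le x:a_n\ne0\}$ and $c=1/2+\pi^2/12$. For every real $v$, as
$x\to\infty$,
$$
\frac1{\#\cN(x)}\,\#\left\{n\in\cN(x):
\frac{\log|a_n|+\frac12\log_2n}{\sqrt{c\log_2n}}\ge v\right\}
\to\int_v^\infty e^{-u^2/2}\frac{du}{\sqrt{2\pi}} .
$$
\end{theorem}

In~\cite[Theorem~3]{LRS} this is obtained assuming (R) for every $A$,
condition (G), and a lower bound on $|a_{p^k}|$. We follow Billingsley's
proof~\cite{Bi1} of the Erd\H os--Kac theorem, and handle the condition
$a_n\ne0$ by working in fixed residue classes.

\section{Preparations}\label{sec:prep}

\subsection{A continuous majorant}

\begin{lemma}\label{lem:major}
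For every $\varepsilon>0$ there is a continuous function
$F:[0,\pi]\to\mathbb R$ with
$$
|2\cos\vartheta|\le e^{F(\vartheta)}\mand\int F\,d\mu<-\frac12+\varepsilon .
$$
\end{lemma}

\begin{proof}
For $0<r<1$ we have $|1+re^{2i\vartheta}|^2=(1-r)^2+4r\cos^2\vartheta$, so
the first inequality holds for
$$
F(\vartheta)=\log\frac{|1+re^{2i\vartheta}|}{\sqrt r}
=-\frac{\log r}2+r\cos2\vartheta-\frac{r^2}2\cos4\vartheta+\cdots .
$$
By orthogonality, $\int F\,d\mu=-(\log r+r)/2$, which tends to $-1/2$ as $r\to1$.
\end{proof}

\subsection{Tur\'an's variance bound}

For $x\ge4$, put
$$
L=\sum_{p\le\sqrt x}\frac1p .
$$
Euler's lower bound for this sum reads
\begin{equation}\label{eq:Euler}
e^L\gg\prod_{p\le\sqrt x}\left(1-\frac1p\right)^{-1}
\ge\sum_{n\le\sqrt x}\frac1n\gg\log x .
\end{equation}

\begin{lemma}\label{lem:Turan}
For a fixed bounded real sequence $\{b_p\}$, we have
$$
\sum_{n\le x}\Bigg(\sum_{p\le\sqrt x}b_pe_p(n)\Bigg)^2\ll xL .
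$$
\end{lemma}

\begin{proof}
Expand the square. Since $\sum_{n\le x}e_p(n)^2\le 2x/p$, the diagonal terms
contribute $O(xL)$. There are at most $x$ pairs $p\ne q$, and for each of them
\[
\sum_{n\le x}e_p(n)e_q(n)=\left\lfloor\frac x{pq}\right\rfloor
-\frac1q\left\lfloor\frac xp\right\rfloor
-\frac1p\left\lfloor\frac xq\right\rfloor+\frac{\lfloor x\rfloor}{pq}=O(1).
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:size}}\label{sec:size}

Fix $\varepsilon\in(0,1/2)$ and an integer $K\ge1$. With $F$ from
Lemma~\ref{lem:major}, put
$$
b_p=F(\vartheta_p)\mand g(n)=\sum_{p\mid n,\ p\le\sqrt x}b_p .
$$
Since $L\to\infty$, condition (ST) and partial summation give
$$
\sum_{p\le\sqrt x}\frac{b_p}p=\left(\int F\,d\mu+o(1)\right)L .
$$
So for large $x$, the inequality $g(n)>(-1/2+\varepsilon)L$ forces
$\sum_{p\le\sqrt x}b_pe_p(n)\gg L$. By Lemma~\ref{lem:Turan} this happens for
$O(x/L)$ integers $n\le x$. For all the others, \eqref{eq:Euler} yields
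\begin{equation}\label{eq:g}
e^{g(n)}\ll(\log x)^{-1/2+\varepsilon}.
\end{equation}

Next, let $s$ be the product of the prime powers $p^k\,\|\,n$ with $k\ge2$.
If $d^2$ is the largest square dividing $n$, then $s\mid d^3$. Hence
$s\le K^3$ for all but at most $\sum_{d>K}x/d^2\le x/K$ integers $n\le x$.
At most one prime factor of $n$ exceeds $\sqrt x$, so when $s\le K^3$ we have
\begin{equation}\label{eq:a}
|a_n|=|a_s|\prod_{p\,\|\,n}|a_p|
\le2e^{g(n)}\,|a_s|\prod_{p\mid s}e^{-b_p}\ll e^{g(n)},
\end{equation}
there being only finitely many such $s$.

By~\eqref{eq:g} and~\eqref{eq:a}, the set of $n\ge3$ with
$|a_n|>(\log n)^{-1/2+2\varepsilon}$ has upper density at most $1/K$. As $K$
is arbitrary, it has density zero. This holds for every $\varepsilon$, and
letting $\varepsilon$ tend to zero slowly enough with $n$ gives the theorem.
\qed

\section{Proof of Theorem~\ref{thm:cancel}}

Let $f(n)$ be either $a_n$ or $|a_n|$. By (ST) and the prime number theorem,
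\begin{equation}\label{eq:kappa}
\sum_{p\le t}f(p)\log p=(\kappa+o(1))t,
\end{equation}
where $\kappa=0$ in the first case and $\kappa=\int|2\cos\vartheta|\,d\mu>0$
in the second. The identity $\log x=\log(x/n)+\sum_{p^k\|n}\log p^k$ gives
\begin{equation}\label{eq:W}
(\log x)\sum_{n\le x}f(n)=\sum_{m\le x}f(m)W_m(x/m),
\end{equation}
where
$$
W_m(t)=\log t+\sum_{p^k\le t,\ p\nmid m}f(p^k)\log p^k .
$$
By (G), the terms with $k\ge2$ contribute
$$
\ll(\log t)^2\sum_{p\le\sqrt t}(t/p)^{1/2}\ll t^{3/4}(\log t)^2 .
$$
Thus $W_m(t)\ll t$ for all $m,t\ge1$. Moreover, the primes dividing $m$
contribute at most $2\log m$ in absolute value to~\eqref{eq:kappa}. Hence
$$
W_m(x/m)=(\kappa+o(1))\frac xm
\qquad\text{uniformly for }m\le z=\frac x{(\log x)^2}.
$$

Put $H(x)=\sum_{m\le x}|a_m|/m$. Using $W_m(t)\ll t$ in~\eqref{eq:W}, we get
$\sum_{n\le t}|a_n|\ll tH(t)/\log t$ for $t\ge2$. Splitting $(z,x]$ into
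$O(\log_2x)$ dyadic intervals, we deduce that
$$
\sum_{z<m\le x}\frac{|a_m|}m\ll\frac{H(x)\log_2x}{\log x}=o(H(x)).
$$
So in both cases the right-hand side of~\eqref{eq:W} equals
$(\kappa+o(1))xH(x)$. Dividing the first case by the second finishes the proof.
\qed

\section{Proof of Theorem~\ref{thm:CLT}}

\subsection{Sums over primes}

We may assume that $1<A\le2$. Call $p$ {\it bad\/} if $|a_p|<(\log_2p)^{-2}$.
The angles of the bad primes in $(\sqrt t,t]$ lie within
$O((\log_2t)^{-2})$ of $\pi/2$. So by (R) there are
$O(\pi(t)(\log_2t)^{-A})$ bad primes up to $t$, and partial summation gives
\begin{equation}\label{eq:bad}
\sum_{p\ \mathrm{bad}}\frac1p<\infty .
\end{equation}

Fix an integer $K\ge2$. For large $x$, we now put
$$
\lambda=\log_2x,\qquad y=x^{1/\log\lambda},\qquad
G(\vartheta)=\log\max\{|2\cos\vartheta|,\lambda^{-2}\},
$$
and $b_p=G(\vartheta_p)$. Then $|b_p|\le2\log\lambda$, and $b_p=\log|a_p|$ for
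every $p\le x$ which is not bad.

\begin{lemma}\label{lem:mean}
With $I_1=-1/2$ and $I_2=c$, we have
$$
\sum_{K<p\le y}\frac{b_p^j}p=I_j\lambda+O\left((\log\lambda)^j\right)\qquad(j=1,2).
$$
\end{lemma}

\begin{proof}
The Fourier series of $\ell(\vartheta)=\log|2\cos\vartheta|$ is
$\sum_{k\ge1}(-1)^{k-1}k^{-1}\cos2k\vartheta$. By orthogonality,
$\int\ell\,d\mu=I_1$ and
$$
\int\ell^2\,d\mu=\frac12\sum_{k\ge1}\frac1{k^2}+\frac12\sum_{k\ge1}\frac1{k(k+1)}=I_2 .
$$
Hence $\int G^j\,d\mu=I_j+O(\lambda^{-2}(\log\lambda)^j)$. The total variation
of $G^j$ is $O((\log\lambda)^j)$, so (R) and integration by parts give
$$
\sum_{p\le t}b_p^j=\left(I_j+O\left(\frac{(\log\lambda)^j}{(\log_2t)^A}\right)\right)\pi(t)
\qquad(2\le t\le x).
$$
It remains to apply partial summation, using $A>1$ and Mertens' estimate
$\sum_{p\le y}1/p=\lambda+O(\log\log\lambda)$.
\end{proof}

\subsection{The Gaussian law in a residue class}

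Define
$$
Q=\prod_{p\le K}p^K,\qquad\beta_p=\frac{b_p}{\sqrt{c\lambda}},\qquad
Z(n)=\sum_{K<p\le y}\beta_pe_p(n).
$$

\begin{lemma}\label{lem:Gauss}
Let $n$ be chosen uniformly among the positive integers up to $x$ in a fixed
residue class modulo $Q$. As $x\to\infty$, the law of $Z(n)$ tends to the
standard normal law.
\end{lemma}

\begin{proof}
Let $X_p$ be independent random variables, equal to $1$ with probability
$1/p$ and to $0$ otherwise, and let $Z^*=\sum_{K<p\le y}\beta_p(X_p-1/p)$.
We have $\max|\beta_p|\to0$, and $\sum_{K<p\le y}\beta_p^2/p\to1$ by
Lemma~\ref{lem:mean}. Therefore
$$
\mathbb E\,e^{wZ^*}=\prod_{K<p\le y}\left(1+\frac{w^2\beta_p^2}{2p}
\left(1-\frac1p\right)+O\left(\frac{|\beta_p|^3}p\right)\right)\to e^{w^2/2}
$$
uniformly for complex $|w|\le1$. So the moments of $Z^*$ tend to those of the
standard normal law.

Fix $k\ge1$. For primes $p_1,\ldots,p_k\in(K,y]$, the function
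$e_{p_1}\cdots e_{p_k}$ is bounded by $1$ and has a period which is coprime to
$Q$ and at most $y^k$. By the Chinese remainder theorem, its average over our
$n$ is $\mathbb E\prod_i(X_{p_i}-1/p_i)+O(y^k/x)$. Thus the $k$th moments of
$Z(n)$ and $Z^*$ differ by $O(y^{2k}/x)=o(1)$. Convergence of all moments to
those of the normal law implies convergence in
distribution~\cite[Section~30]{Bi2}.
\end{proof}

\subsection{Concluding the proof}

Let $\cE$ be the set of integers divisible by $p^K$ for some $p\le K$, by
$p^2$ for some $p>K$, or by a bad prime $p>K$. It has at most $\eta_Kx$
elements up to $x$, where, by~\eqref{eq:bad},
$$
\eta_K=\sum_{p\le K}\frac1{p^K}+\sum_{p>K}\frac1{p^2}
+\sum_{p>K,\ p\ \mathrm{bad}}\frac1p\to0\qquad(K\to\infty).
$$
The set $\cM=\{n:a_{\gcd(n,Q)}\ne0\}$ is a union of residue classes modulo
$Q$. It contains every $n$ for which $\gcd(n,Q)$ is squarefree and has no bad
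prime factor. So its density $\delta_K$ satisfies
\begin{equation}\label{eq:delta}
\delta_K\ge\prod_p\left(1-\frac1{p^2}\right)
\prod_{p\ \mathrm{bad}}\left(1-\frac1p\right)>0 .
\end{equation}

Suppose that $\sqrt x<n\le x$ and $n\notin\cE$. Then
$$
a_n=a_{\gcd(n,Q)}\prod_{p\mid n,\ p>K}a_p,
$$
and the product over $p$ is nonzero. Hence $a_n\ne0$ if and only if
$n\in\cM$. In that case, since at most $\log\lambda$ prime factors of $n$
exceed $y$ and $\log_2n=\lambda+O(1)$, Lemma~\ref{lem:mean} gives
$$
\log|a_n|+\tfrac12\log_2n=\sqrt{c\lambda}\,Z(n)+O\left((\log\lambda)^2\right).
$$
Let $\Phi(v)$ be the integral in Theorem~\ref{thm:CLT}. Applying
Lemma~\ref{lem:Gauss} to each residue class in $\cM$, we find that the
proportion in the theorem equals
$$
\frac{\delta_K\Phi(v)+O(\eta_K)+o(1)}{\delta_K+O(\eta_K)+o(1)},
$$
with absolute constants in the $O$-terms. Let $x\to\infty$ and then
$K\to\infty$. By~\eqref{eq:delta}, the limit is $\Phi(v)$.
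\qed

\section{Comments}

Theorem~\ref{thm:size} gives $|\tau(n)|\le n^{11/2}(\log n)^{-1/2+o(1)}$ for
almost all $n$. For non-CM newforms with trivial character,
Thorner~\cite[Theorem~1.1]{Th}, using the work of Newton and
Thorne~\cite{NT}, has established (R) with the stronger error term
$O(\log_2t/\sqrt{\log t})$. As he notes, the Gaussian law is therefore
unconditional for these forms, and the exponent $-1/2$ cannot be lowered.

Neither Theorem~\ref{thm:size} nor~\cite[Theorem~1]{LRS} asserts more than
$o(x)$ for the number of exceptions, but the two proofs differ on this point.
Under (G), the implied constant in~\eqref{eq:a} is at most $2K^{O(1)}$. Taking
$K=\lceil\log_2x\rceil$ then leaves $O(x/\log_2x)$ exceptions for each fixed
$\varepsilon$. The fractional moments of~\cite{LRS} save a small power of
$\log x$, and remain the better tool when the size of the exceptional set matters.

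\end{document}
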